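\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbf H}

\begin{document}

\title{\bf Racah Matrices for 3-strand Braids Carrying Rectangular Representations, and the Failure of the Eigenvalue Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dhara et al.\ identified the $U_q(sl_N)$ Racah matrices of three symmetric representations with those of $U_q(sl_2)$, assuming the eigenvalue hypothesis for links. We remove the assumption and extend the identification to rectangular Young diagrams. Every nontrivial Racah matrix whose four external representations are rectangles, of any widths and heights and for any $N$, is an exterior power of an explicit $U_q(sl_2)$ Racah matrix. We also show that the eigenvalue hypothesis is false. For links it fails for $4\times4$ Racah matrices of $U_q(sl_4)$ with distinct eigenvalues. For knots it fails for an infinite family of irreducible $20$-dimensional braid group representations with repeated eigenvalues.
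\end{abstract}

\section{Introduction}

The colored HOMFLY-PT polynomial of a closed 3-strand braid is built from the eigenvalues of the quantum $\R$-matrices and from the Racah matrices. The eigenvalues are known for all colors. The Racah matrices are known in closed form for $U_q(sl_2)$ \cite{KR}, but only in special cases for $U_q(sl_N)$.

The eigenvalue hypothesis asserts that the eigenvalues determine the Racah matrices. It was proposed for knots in \cite{IMMM} and extended to links in \cite{AM,D}. Relying on it, Dhara et al.\ \cite{D} found that the Racah matrix of $[r_1]\otimes[r_2]\otimes[r_3]\to[\ell,m,n]$ is the $U_q(sl_2)$ matrix with spins $(r_i-n)/2$ and $(\ell-m)/2$. The hypothesis was later proved for $U_q(sl_2)$ \cite{AMS1}. For links it has been checked up to size $3\times3$, and it has been used to predict symmetries of 6j-symbols, including those with multiplicities; see \cite{LS} and the references there.

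Racah matrices with four symmetric or conjugate symmetric representations were also related to $U_q(sl_2)$ in \cite{NRZ,MMS,AMS2}. For rectangular diagrams, the closest result is that of Fang and Zhou \cite{FZ}. They treat $R\otimes\bar R\otimes R\otimes\bar R$ for a single rectangle $R=[r^s]$ and $N\ge2s$. They show that the two classical Casimir operators are exterior powers of one-row operators, and pass to the quantum group by the Drinfeld--Kohno theorem. Related determinants for double-braid knots appear in \cite{KM}, and the same mechanism is familiar from conformal blocks \cite{DO,DH}.

Our first result, Theorem \ref{main}, covers four \emph{arbitrary} rectangles. It follows the strategy of \cite{FZ}. The new ingredient is a computation of the Casimir operators that treats unequal widths and unequal heights together. It gives the multi-colored matrices needed for links, and the formula of \cite{D} becomes the case $s=1$ of (\ref{equal}). Our second result, Theorems \ref{link} and \ref{knot}, is that the eigenvalue hypothesis is false, although it holds among the matrices of Theorem \ref{main}.

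Section \ref{s2} fixes notation, reduces the problem to $q=1$, and describes two operations on Young diagrams. Section \ref{s3} derives the formula for rectangles. Section \ref{s4} gives the counterexamples. The last section lists what remains open.

\section{Racah matrices from quantum groups}\label{s2}

\subsection{$\R$-matrix and Racah matrix}

We label irreducible representations of $gl_N$ by Young diagrams, and write $[r^s]$ for $s$ rows of length $r$. Let $\varkappa(X)=\sum_{(i,j)\in X}(j-i)$. Quantum numbers are $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, with $q=e^\hbar$.

The classical operator $\Omega_{ij}=\sum_{a,b}E^{(i)}_{ab}E^{(j)}_{ba}$ acts on $X\subset R_i\otimes R_j$ by $\varkappa(X)-\varkappa(R_i)-\varkappa(R_j)$. The corresponding eigenvalue of the $\R$-matrix is $\pm q^{\varkappa(X)}$, up to a factor independent of $X$. For $R_i=R_j$ the sign is the eigenvalue of the classical permutation. For $R_i\ne R_j$ it is a convention.

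Let $\M=\M(R_1,R_2,R_3;Q)$ be the space of highest vectors of weight $Q$ in $R_1\otimes R_2\otimes R_3$. At $q=1$ it is also the space of $SL_N$-invariants in $R_1\otimes R_2\otimes R_3\otimes\bar Q$. It decomposes as $\bigoplus_X\M_X$ over $X\subset R_1\otimes R_2$, which we call the channel 12. It also decomposes over $Y\subset R_2\otimes R_3$, the channel 23. For $q>0$ the Racah matrix
$$U\begin{bmatrix}R_1&R_2\\R_3&\bar Q\end{bmatrix}=(U_{XY})$$
is the orthogonal matrix relating orthonormal bases adapted to the two channels. Equalities of Racah matrices are understood up to the signs of the basis vectors. They extend to generic $q$ by analytic continuation.

\subsection{Eigenvalue hypothesis}

The \emph{normalized eigenvalues} of an $\R$-matrix on $\M$ are the list of its eigenvalues, taken up to a common factor. The hypothesis reads as follows \cite{D,LS}.

\medskip\noindent{\bf Conjecture.} {\it For generic $q$, the Racah matrix is determined by the normalized eigenvalues in the three channels $12$, $23$ and $13$.}

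\medskip\noindent For knots $R_1=R_2=R_3$, and there is only one list. If eigenvalues repeat, we allow any change of basis inside the eigenspaces. We never assume the conjecture.

\subsection{Reduction to $q=1$}\label{drin}

We use Drinfeld's theorem \cite{Dr}, \cite[Ch.~XIX]{Ka}. Over $\C[[\hbar]]$, the braided category of finite-dimensional $U_q(sl_N)$-modules is equivalent, preserving highest weights, to the category of classical modules with braiding $Pq^{\Omega}$ and associator
$$\Phi=\exp\varphi(\hbar\Omega_{12},\hbar\Omega_{23}).$$
Here $P$ is the permutation, and $\varphi$ is a Lie series that has no linear terms and does not depend on $N$. In particular, adding constants to the $\Omega_{ij}$ does not change $\Phi$.

Suppose that both channels are multiplicity-free. Then $U$ is the matrix of $\Phi$ between the two classical bases, multiplied on each side by an invertible diagonal matrix. The diagonal factors are removed by the following observation.

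\begin{lemma}\label{signs}
If $U$ and $U'$ are orthogonal and $U=DU'D'$ with $D,D'$ diagonal, then $U$ and $U'$ differ only by signs of rows and columns.
\end{lemma}
\begin{proof}
From $U=(U^{-1})^T$ we get $DU'D'=D^{-1}U'D'^{-1}$. Hence $(D_XD'_Y)^2=1$ whenever $U'_{XY}\ne0$. On each connected component of the bipartite graph of nonzero entries, $D_X=\pm t$ and $D'_Y=\pm t^{-1}$ for a single $t$, which cancels.
\end{proof}

\subsection{Two operations on Young diagrams}

Both operations are standard at the level of multiplicities; see \cite{Roth} for the first and \cite{Howe} for the duality behind the second. We need their effect on the operators $\Omega_{ij}$. They apply to any number of strands.

\begin{lemma}[Stacking]\label{stack}
Cut the diagrams below row $N'$, so that $R_i=(R_i',R_i'')$ and $Q=(Q',Q'')$. Suppose $|Q'|=\sum_i|R_i'|$. Then at $q=1$
$$\M=\M'\otimes\M'',\qquad \Omega_{ij}=\Omega'_{ij}\otimes1+1\otimes\Omega''_{ij}.$$
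The permutations and the channel decompositions factorize in the same way. If the channels are multiplicity-free, then $U=U'\otimes U''$ for all $q$.
\end{lemma}
\begin{proof}
Grade each module by the eigenvalue of $\sum_{a\le N'}E_{aa}$. The top degree part of $R_i$ is the $gl_{N'}\oplus gl_{N-N'}$-module $R_i'\otimes R_i''$, and it is killed by all $E_{ab}$ with $a\le N'<b$. A vector of weight $Q$ lies in the product of the top parts. It is therefore highest if and only if it is highest for $gl_{N'}\oplus gl_{N-N'}$. The same applies to the intermediate diagrams. Each term of $\Omega_{ij}$ that mixes the two blocks contains such an $E_{ab}$, so it acts by zero. Finally $\Phi=\Phi'\otimes\Phi''$, because $\varphi$ is a Lie series, and Lemma \ref{signs} applies.
\end{proof}

The case $Q''=\emptyset$ shows that nothing depends on $N$, provided $N$ is at least the number of rows of $Q$.

\begin{lemma}[Removing columns]\label{col}
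Let $R_i$ have at most $s_i$ rows, let $S=\sum_i s_i$, and let $Q_S\ge n$ and $\M\neq0$. Remove $n$ columns of height $s_i$ from each $R_i$, and $n$ columns of height $S$ from $Q$. The two multiplicity spaces are isomorphic. The isomorphism removes $n$ columns from each intermediate diagram, shifts each $\Omega_{ij}$ by a constant, and respects permutations up to sign.
\end{lemma}
\begin{proof}
Take $N=S$ and consider polynomials on $S\times S$ matrices, with the columns grouped in blocks of sizes $s_i$. By Howe duality, the left-highest vectors of weight $Q$ form the irreducible right $gl_S$-module $Q$. The space $\M$ consists of those of its vectors that are highest of weight $R_i$ for each right $gl_{s_i}$. Multiplication by $\det^n$ maps the right module $Q-[n^S]$ isomorphically onto the right module $Q$. This gives the isomorphism.

For any set of blocks, the left type $X$ of these columns equals their right type, again by Howe duality. So $X$ changes by $n$ full columns, and $\varkappa(X)$ changes by $n|X|$ plus a constant. Permuting the blocks changes $\det$ only by a sign.
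\end{proof}

Take $k$ strands with symmetric colors, so that all $s_i=1$, and put $n=Q_k$. The new $Q$ has at most $k-1$ rows. By Section \ref{drin}, all the $\R$-matrices on $\M$ are those of $U_q(sl_{k-1})$, up to scalar factors and the choice of basis. This confirms the expectation stated at the end of \cite{D}.

\section{Three-strand braid colored by rectangular representations}\label{s3}

Let $R_i=[r_i^{s_i}]$ for $i=1,\dots,4$, where $1\le s_i\le N-1$ and $R_4=\bar Q$ as an $sl_N$-module. Put $M=\frac12\sum_ir_i$ and
\begin{equation}\label{par}
a_{ij}=r_i+r_j-M,\qquad b_{ij}=s_i+s_j-N,\qquad
d=\min_i\{r_i,M-r_i\},\qquad p=\min_i\{s_i,N-s_i\}.
\end{equation}
We work at $q=1$ until Section \ref{result}.

\subsection{The $sl_2$ operators}

Consider the $SL_2$-invariant polynomials of degrees $r_1,\dots,r_4$ in $x_1,\dots,x_4\in\C^2$. Write $(ij)=\det(x_i,x_j)$ and
$$z=\frac{(12)(34)}{(13)(24)},\qquad 1-z=\frac{(14)(23)}{(13)(24)}.$$
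There are no invariants unless $M$ is an integer and $d\ge0$. In that case they are
\begin{equation}\label{normal}
\prod_{a_{ij}>0}(ij)^{a_{ij}}\;\big((13)(24)\big)^d\,g(z),\qquad \deg g\le d .
\end{equation}
The operator $\Omega_{12}$ sums over all ways of exchanging one $x_1$ with one $x_2$. Thus it multiplies a monomial $\prod(ij)^{\mu_{ij}}$ with $\mu_{14}\mu_{23}=0$ by
$$(r_1-\mu_{12})(r_2-\mu_{12})-\mu_{12}-z\,\mu_{13}\mu_{24}.$$
Apply this to $g=z^k$. Up to an additive constant, $\Omega_{12}$ acts on $g$ as $H_{d,|a|}$, where for $\nu=(\nu_{12},\nu_{23},\nu_{13})$ we define
\begin{equation}\label{H}
H_{e,\nu}=z^2(1-z)\partial^2-\big(z^2+(2e+\nu_{13})z(1-z)+\nu_{23}z\big)\partial-e(e+\nu_{13})z .
\end{equation}
The operator $\Omega_{23}$ is obtained from it by $z\to1-z$ and $\nu_{23}\to\nu_{12}$. So the pair of operators, and hence the $U_q(sl_2)$ Racah matrix, depends only on $(e,\nu)$. Denote this matrix by $u^{e,\nu}$. One choice of spins that realizes it is
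\begin{equation}\label{spins}
u^{e,\nu}=U_{U_q(sl_2)}\begin{bmatrix}(e+\nu_{12}+\nu_{13})/2&(e+\nu_{12}+\nu_{23})/2\\ (e+\nu_{13}+\nu_{23})/2&e/2\end{bmatrix}.
\end{equation}
Its rows and columns are labeled by the intermediate spins in
$$I_{12}=\tfrac12(\nu_{13}+\nu_{23})+\{0,\dots,e\},\qquad I_{23}=\tfrac12(\nu_{12}+\nu_{13})+\{0,\dots,e\}.$$

We use two more facts. First, $\Omega_{12}$ has eigenvalues $j(j+1)+\mathrm{const}$ for $j\in I_{12}$. In its eigenbasis, $\Omega_{23}$ is tridiagonal with nonzero entries next to the diagonal; this is the three-term recursion for 6j-symbols \cite{SG}. Second, $H_{e,\nu}$ preserves the polynomials of degree at most $e$. The Vandermonde determinant spans their top exterior power, so
\begin{equation}\label{vand}
\prod_{\alpha<\beta}(y_\alpha-y_\beta)\ \text{ in $e+1$ variables is an eigenfunction of }\ \sum_{\alpha}H_{e,\nu}(y_\alpha).
\end{equation}

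\subsection{Restrictions on the representations}\label{restr}

Realize $R_i$ as the polynomials in an $N\times s_i$ matrix $V_i$ that satisfy $f(V_ih)=\det(h)^{r_i}f(V_i)$. Then $\M$ consists of $SL_N$-invariant polynomials $f(V_1,\dots,V_4)$. The invariant theory of four subspaces is known \cite{HH,SW}; we derive the form of it that we need.

A product of four Grassmannians $Gr(s_i,N)$ has a dense $PGL_N$-orbit unless $\sum_is_i=2N$ \cite[Theorem 5.1]{CHZ}. A dense orbit forces $\dim\M\le1$. We therefore assume $\sum_is_i=2N$. Then $b_{ij}$ changes sign on passing to the complementary pair, and
$$N=2p+\sum_{b_{ij}>0}b_{ij},\qquad s_i=p+\sum_{j:\,b_{ij}>0}b_{ij},\qquad \sum_is_i^2=N^2+\sum_{b_{ij}>0}b_{ij}^2 .$$
Split $\C^N$ into $p$ coordinate planes and, for each pair with $b_{ij}>0$, a further $b_{ij}$ coordinate lines. We call the following set of quadruples \emph{the slice}. In the plane $\alpha$, each $V_i$ has one column $x_i^\alpha$. The unit vector of a line of type $ij$ is a column of both $V_i$ and $V_j$. Let $z_\alpha$ be the cross-ratio in the plane $\alpha$.

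The orbits through the slice are dense. To see this, take the $z_\alpha$ generic. A linear map between two of the pieces that respects the four subspaces is then zero, unless it maps a plane to itself by a scalar or connects two lines of the same type. So the stabilizer in $GL_N$ has dimension $p+\sum b_{ij}^2$, and the orbit determines the set $\{z_\alpha\}$. The union of these orbits has dimension $N^2-\sum b_{ij}^2=\sum_i s_i(N-s_i)$, as required.

Hence $0\ne f\in\M$ has a nonzero restriction to the slice. Under $GL_N$ it transforms by an integer power of the determinant. Rescaling a plane shows that this power is $M$. Rescaling a line of type $ij$ then gives $r_i+r_j=M$. Thus
\begin{equation}\label{ab}
M\in\mathbb Z,\qquad a_{ij}b_{ij}=0\quad\text{for all } i\ne j .
\end{equation}
In each plane the restriction has the form (\ref{normal}). It is symmetric under exchange of planes, since $\sum r_i$ is even. After dividing by the prefactors in (\ref{normal}), we obtain an embedding of $\M$ into the symmetric polynomials in $z_1,\dots,z_p$ of degree at most $d$ in each variable.

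Conversely, assume (\ref{ab}) and $d\ge0$. For $\xi_1,\dots,\xi_4\in\C^2$ with cross-ratio $t$, consider the $2N\times2N$ determinant
$$c(\xi)=\det(\xi_1\otimes V_1,\dots,\xi_4\otimes V_4).$$
On the slice it factorizes. A line of type $ij$ contributes $\det(\xi_i,\xi_j)$. A plane contributes a nonzero multilinear invariant of the $\xi_i$ and of the $x_i^\alpha$. This invariant vanishes at $\xi=x^\alpha$, so it is a constant multiple of $(13)(24)_\xi\,(13)(24)_{x^\alpha}\,(z_\alpha-t)$. By (\ref{ab}), the matrix $(V_i,V_j)$ is square whenever $a_{ij}>0$. Therefore
\begin{equation}\label{f}
f=\prod_{a_{ij}>0}\det(V_i,V_j)^{a_{ij}}\prod_{l=1}^dc(\xi^l)\in\M
\quad\text{restricts to a multiple of}\quad
F=\prod_{\alpha=1}^p\prod_{l=1}^d(z_\alpha-t_l).
\end{equation}
These $F$ are the products $g(z_1)\cdots g(z_p)$ with $g$ a generic monic polynomial of degree $d$. They span all the symmetric polynomials above. Multiplication by $\Delta=\prod_{\alpha<\beta}(z_\alpha-z_\beta)$ now gives
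\begin{equation}\label{wedge}
\M\cong\Lambda^p\,\C[z]_{\le e},\qquad e=p+d-1 .
\end{equation}

\subsection{Casimir operators}\label{casimir}

Put $\nu_{ij}=|a_{ij}|+|b_{ij}|$ and $\HH_{e,\nu}=\sum_{\alpha=1}^pH_{e,\nu}(z_\alpha)$. We show that, under (\ref{wedge}),
\begin{equation}\label{key}
\Omega_{12}=\HH_{e,\nu}+\mathrm{const}.
\end{equation}
The idea is to reduce both sides to the case $d=1$, $a=0$, where widths and heights can be exchanged. We write $\equiv$ for equality up to a constant independent of all $z_\alpha$ and $t_l$.

\medskip\noindent$\bullet$ {\it The left side.} Write the function (\ref{f}) as a product $\prod_kf_k$ of single determinants. The $E^{(i)}_{ab}$ are derivations, so
\begin{equation}\label{leib}
\frac{\Omega_{12}f}{f}=\sum_k\frac{\Omega_{12}f_k}{f_k}+\sum_{k\ne k'}\sum_{a,b}\big(E^{(1)}_{ab}\log f_k\big)\big(E^{(2)}_{ba}\log f_{k'}\big).
\end{equation}
On the slice each $f_k$ is the determinant of a block-diagonal matrix. Its logarithmic derivative in an off-diagonal direction vanishes. Hence the last sum in (\ref{leib}) splits into contributions of the pieces. A line contributes a constant. A plane contributes the corresponding sum for $N=2$, which we evaluate by applying (\ref{leib}) and (\ref{H}) in that plane.

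The factors $\det(V_i,V_j)$ are eigenfunctions of $\Omega_{12}$, as are the brackets $(ij)$, because each is the only invariant of its degree. We obtain
\begin{equation}\label{left}
\frac{\Omega_{12}f}{f}\equiv\frac{\HH_{d,|a|}F}{F}+\sum_{l=1}^d\psi(t_l),\qquad
\psi(t)=\frac{\Omega_{12}c}{c}-\frac{\HH_{1,0}F_1}{F_1},\qquad F_1=\prod_\alpha(z_\alpha-t).
\end{equation}

It remains to find $\Omega_{12}c$. The operator sums over all exchanges of a column of $V_1$ with a column of $V_2$. Since $c$ is a determinant, this is minus the sum over all exchanges of one $\xi_1$ with one $\xi_2$. As a function of $\xi$, the restriction of $c$ has the form (\ref{normal}), with $(r_i,a_{ij},d)$ replaced by $(s_i,b_{ij},p)$. Therefore
\begin{equation}\label{dual}
\frac{\Omega_{12}c}{c}\equiv-\frac{H_{p,|b|}(t)F_1}{F_1}.
\end{equation}

\noindent$\bullet$ {\it The right side.} From (\ref{H}),
$$H_{e,\nu}-H_{p-1,\nu}=-2d\,z(1-z)\partial-d(d+2p-2+\nu_{13})z .$$
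Also $\sum_\alpha z_\alpha(1-z_\alpha)\partial_\alpha\log\Delta\equiv-(p-1)\sum_\alpha z_\alpha$. Together with (\ref{vand}), this gives
$$\frac{\HH_{e,\nu}\Delta}{\Delta}\equiv-d(d+\nu_{13})\sum_\alpha z_\alpha .$$
The Leibniz rule now yields
\begin{equation}\label{right}
\frac{\HH_{e,\nu}(\Delta F)}{\Delta F}\equiv\frac{\HH_{d,|a|}F}{F}+\sum_{l=1}^d\phi(t_l),
\end{equation}
where
$$\phi(t)=\sum_\alpha\left(\frac{2z_\alpha^2(1-z_\alpha)\partial_\alpha\log\Delta-(2p-2+|b_{13}|)z_\alpha(1-z_\alpha)-|b_{23}|z_\alpha}{z_\alpha-t}-|b_{13}|z_\alpha\right).$$

\noindent$\bullet$ {\it Comparison.} Neither $\psi$ nor $\phi$ depends on $d$ or $a$, so we may compare them at $d=1$, $a=0$. There $(e,\nu)=(p,|b|)$, and $\Delta F_1$ is the Vandermonde determinant in $z_1,\dots,z_p,t$. By (\ref{vand}), the left side of (\ref{right}) is $\equiv$ the right side of (\ref{dual}). Hence $\phi\equiv\psi$, and (\ref{key}) follows from (\ref{left}) and (\ref{right}).

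Exchanging the labels 1 and 3 replaces $z$ by $1-z$. It proves the corresponding formula for $\Omega_{23}$ under the \emph{same} isomorphism (\ref{wedge}).

\subsection{Intermediate representations}\label{labels}

Assume $d\ge1$. For a $p$-element subset $S\subset I_{12}$, let $v_S$ be the wedge product of the eigenvectors of $H_{e,\nu}$ with spins $j\in S$. Its $\Omega_{12}$-eigenvalue is $\sum_{j\in S}j(j+1)+\mathrm{const}$. These eigenvalues can coincide, so we must still show that the $v_S$ form the basis of the channel 12.

Let $s=\max(s_1,s_2)$ and $s'=\min(s_1,s_2)$. The product $R_1\otimes R_2$ is multiplicity-free \cite{Ok}. Its components $X$ correspond to the diagrams $\lambda$ with at most $\min(s',N-s)$ rows and $\min(r_1,r_2)$ columns. For $1\le\alpha\le s'$ one has
$$X_{s+\alpha}=\lambda_\alpha,\qquad X_{s'+1-\alpha}=r_1+r_2-\lambda_\alpha,$$
and the rows in between do not depend on $\lambda$. Define the distinct nonnegative numbers
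\begin{equation}\label{j}
j_\alpha(X)=\frac{r_1+r_2+|s_1-s_2|}{2}-X_{s+\alpha}+\alpha-1,\qquad \alpha=1,\dots,s'.
\end{equation}
Two components differ by moving one box exactly when their sets $\{j_\alpha\}$ differ by one step $j\to j\pm1$. Counting contents, the step $j\to j-1$ changes $\varkappa(X)$ by $-2j$, which is also the change of $j(j+1)$. In particular, $X$ and its neighbors have pairwise different values of $\varkappa$.

The operators $E^{(2)}_{ab}$ on $R_1\otimes R_2$ transform in the adjoint representation. So $\Omega_{23}$ maps $\M_X$ into the sum of $\M_X$ and the spaces $\M_{X'}$ of its neighbors. On the other hand, $\Omega_{23}v_S$ is a combination of $v_S$ and the $v_{S'}$ with $S'$ one step away from $S$. Each such $v_{S'}$ has a nonzero coefficient.

Suppose $v_S\in\M_X$, and split $\Omega_{23}v_S$ into eigenvectors of $\Omega_{12}$. It follows that each $v_{S'}$ lies in a single $\M_{X'}$, and that $X'$ is obtained from $X$ by the same step. The largest eigenvalue of $\Omega_{12}$ is simple, so its vector $v_S$ lies in a single $\M_X$. By induction, every $v_S$ does.

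The indicator function of $\{j_\alpha(X)\}$ minus that of $S$ is unchanged by the steps. It vanishes at the two sites involved in a step, and every site of $I_{12}$ is involved in some step. Thus
\begin{equation}\label{S}
S=S(X):=\{j_\alpha(X)\}\cap I_{12}.
\end{equation}
So different $S$ belong to different $X$, and the channel is multiplicity-free. Define $S(Y)\subset I_{23}$ in the same way, using $R_2$ and $R_3$.

\subsection{The Racah matrix}\label{result}

By Section \ref{casimir}, $\Omega_{12}$ and $\Omega_{23}$ act on $\Lambda^p\C[z]_{\le e}$ as the derivations induced by the two $sl_2$ operators, up to constants. Since $\varphi$ is a Lie series, $\Phi$ is the $p$-th exterior power of the $sl_2$ associator. By Section \ref{labels}, the bases of the two channels consist of wedge products of the $sl_2$ bases. Hence $U$ and the orthogonal matrix $\Lambda^pu^{e,\nu}$ differ by diagonal factors. Lemma \ref{signs} completes the proof of the main result.

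\begin{theorem}\label{main}
Let $R_i=[r_i^{s_i}]$, $i=1,\dots,4$, with the notation (\ref{par}). The Racah matrix has size greater than one if and only if $\sum_is_i=2N$, the conditions (\ref{ab}) hold, and $d\ge1$. In that case its size is $\binom{p+d}{p}$, both channels are multiplicity-free, and
\begin{equation}\label{box}
\boxed{\;U_{XY}\begin{bmatrix}[r_1^{s_1}]&[r_2^{s_2}]\\ [r_3^{s_3}]&[r_4^{s_4}]\end{bmatrix}
=\det\Big(u^{e,\nu}_{jj'}\Big)_{j\in S(X),\ j'\in S(Y)}\;}
\end{equation}
Here $e=p+d-1$ and $\nu_{ij}=|a_{ij}|+|b_{ij}|$. The matrix $u^{e,\nu}$ is the $U_q(sl_2)$ Racah matrix (\ref{spins}), and the $p$-element sets $S(X)$, $S(Y)$ are given by (\ref{j}) and (\ref{S}).
\end{theorem}

\begin{corollary}\label{cor1}
For all $s\ge1$, whenever the left side has size greater than one,
\begin{equation}\label{equal}
\boxed{\;U\begin{bmatrix}[r_1^s]&[r_2^s]\\ [r_3^s]&\overline{[\ell^s,m^s,n^s]}\end{bmatrix}
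=\Lambda^s\,U_{U_q(sl_2)}\begin{bmatrix}(r_1-n+s-1)/2&(r_2-n+s-1)/2\\ (r_3-n+s-1)/2&(\ell-m+s-1)/2\end{bmatrix}\;}
\end{equation}
The row $X$ corresponds to the spins $(r_1+r_2)/2-X_{s+\alpha}+\alpha-1$, $\alpha=1,\dots,s$, and similarly for the column $Y$.
\end{corollary}
\begin{proof}
Remove $n$ columns by Lemma \ref{col} and take $N=2s$. Then $R_4=[(\ell-m)^s]$, $b_{ij}=0$ and $p=s$. Adding $s-1$ to all four widths preserves the $a_{ij}$ and replaces $d$ by $e$. So the spins in (\ref{equal}) realize $u^{e,\nu}$. The numbers (\ref{j}) do not change when columns are removed.
\end{proof}

At $s=1$ this is the main formula of \cite{D}, now without the eigenvalue hypothesis.

As a second example, take $R\otimes\bar R\otimes R'\to R'$ with $R=[r^s]$, $R'=[r'^{\,s'}]$ and $N\ge2\max(s,s')$. Matrices of this kind enter the polynomials of two-bridge links with two different colors. Theorem \ref{main} applies with
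$$p=\min(s,s'),\qquad d=\min(r,r'),\qquad(\nu_{12},\nu_{23},\nu_{13})=(|r-r'|,\ |s-s'|,\ N-s-s').$$
For $R=R'$ this agrees with \cite{FZ}. For $R=R'=[1]$ the spins are $\frac{N-1}2,\frac12,\frac{N-1}2,\frac12$, which give the familiar singlet entry $1/[N]_q$.

\begin{corollary}\label{cor2}
The eigenvalue hypothesis holds among the matrices of Theorem \ref{main}.
\end{corollary}
\begin{proof}
Let $j_0=\min I_{12}$. In the channel 12, the two largest exponents of $q$ differ by $2(j_0+d)$, and the two smallest differ by $2(j_0+p)$. This determines $d-p$. The size $\binom{p+d}{p}$ then determines $p$ and $d$, and hence $2j_0=\nu_{13}+\nu_{23}$. The other two channels give $\nu_{12}+\nu_{13}$ and $\nu_{12}+\nu_{23}$.
\end{proof}

\section{Counterexamples to the eigenvalue hypothesis}\label{s4}

Both counterexamples use stacking together with the $2\times2$ matrix of
$$[r_1]\otimes[r_2]\otimes[r_3]\to[r_1+r_2+r_3-1,1].$$
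Its normalized eigenvalues in the channel $ij$ are $\{1,-q^{-r_i-r_j}\}$. By the $U_q(sl_2)$ formula \cite{KR}, its entry at $X=[r_1+r_2]$, $Y=[r_2+r_3]$ satisfies
\begin{equation}\label{two}
U_{XY}^2=\frac{[r_1]_q[r_3]_q}{[r_1+r_2]_q[r_2+r_3]_q}.
\end{equation}

\subsection{Links}

Consider the following two colorings for $U_q(sl_N)$, $N\ge4$:
$$\begin{array}{c|ccc|cc}
&R_1=R_3&R_2&Q&\text{rows 1, 2}&\text{rows 3, 4}\\ \hline
\mathrm I&[3,1,1]&[4,2,2]&[9,5,3,1]&(2,2,2)&(1,2,1)\\
\mathrm{II}&[3,2,2]&[4,1,1]&[9,6,4,1]&(1,3,1)&(2,1,2)
\end{array}$$
Lemma \ref{stack} applies with $N'=2$. Each Racah matrix is the tensor product of two matrices (\ref{two}), whose triples $(r_1,r_2,r_3)$ are listed in the last two columns.

The sums $(r_1+r_2,\ r_2+r_3,\ r_1+r_3)$ are $(4,4,4)$ and $(3,3,2)$ in case I. They are $(4,4,2)$ and $(3,3,4)$ in case II. So the two factors have exchanged their eigenvalues in the channel 13, and the spectrum of the product cannot detect this. In both cases the normalized eigenvalues are
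$$\{1,-q^{-3},-q^{-4},q^{-7}\}\ \text{ in the channels 12 and 23},\qquad \{1,-q^{-2},-q^{-4},q^{-6}\}\ \text{ in the channel 13}.$$
The signs in the first list are conventional; with the alternating convention of \cite{D} the two cases agree as well. Even the intermediate diagrams $X$ and $Y$ are the same in both cases, namely $[7,3,3]$, $[7,3,2,1]$, $[6,4,3]$ and $[6,4,2,1]$.

Now take $X=[7,3,3]$ and $Y=[6,4,3]$. By (\ref{two}) and orthogonality,
$$\big(U^{\rm I}_{XY}\big)^2=\Big(1-\frac{[2]_q^2}{[4]_q^2}\Big)\frac1{[3]_q^2},\qquad
\big(U^{\rm II}_{XY}\big)^2=\Big(1-\frac{1}{[4]_q^2}\Big)\frac{[2]_q^2}{[3]_q^2}.$$
At $q=1$ these are $1/12$ and $5/12$. No entry of either matrix vanishes, so neither splits into blocks. We have proved the following.

\begin{theorem}\label{link}
The eigenvalue hypothesis for links is false for every $N\ge4$. It fails for $4\times4$ matrices without multiplicities and with distinct eigenvalues in every channel.
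\end{theorem}

\subsection{Knots}

For knots the three channels coincide, so the exchange above is not available. We construct instead a braid group representation whose spectrum factorizes although the representation does not.

Fix an integer $g\ge25$, put $K=3g-5$, and take for $gl_{10}$
$$R'=[2g-1,(2g-5)^4,4],\qquad Q'=[K^9,K-1],\qquad \W_g=\M(R',R',R';Q').$$
In terms of fundamental weights, $R'=4\omega_1+(2g-9)\omega_5+4\omega_6$. At $q=1$, $\W_g$ is the space of $SL_{10}$-invariants in $R'\otimes R'\otimes R'\otimes[1]$. A hat will denote the traceless part of an operator.

\medskip\noindent$\bullet$ {\it The space $\W_g$ is nonzero.} Consider the triples of weights
$$(\omega_5,\omega_5,0),\qquad A_3=(\omega_1+\omega_6,\ \omega_1+\omega_6,\ \omega_1+\omega_5),\qquad B_3=(\omega_1+\omega_6,\ \omega_1+\omega_6,\ \omega_6).$$
Each of them carries an invariant. For the last two, transposing the diagrams turns this into the statement that $[6,1]\otimes[6,1]$ contains $[9,5]$ and $[10,4]$. Let $A_i,B_i$ be the same triples with the exceptional entry in position $i$. Add to $A_1+A_2+A_3+B_2+B_3$ each of the three permutations of $(\omega_5,\omega_5,0)$, taken $g-5$ times. The result is $(R'+\omega_1,R',R')$. A product of nonzero invariant sections on a product of flag varieties is nonzero, so $\W_g\ne0$.

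\medskip\noindent$\bullet$ {\it Possible eigenvalues.} A box can be added to $R'$ in rows $1,2,6,7$, with contents $2g-1$, $2g-6$, $-1$, $-6$. These are the possible eigenvalues of $\Omega_{34}$. The diagram $X$ in the channel 12 is the complement of $R'+\square$ in $[K^{10}]$. Hence $\varkappa(X)=\varkappa(R'+\square)+\mathrm{const}$, and $\hat\Omega_{12}=\hat\Omega_{34}$.

The sum $\Omega_{14}+\Omega_{24}+\Omega_{34}$ equals $K-10$, the content of the last box of $[K^{10}]$. By symmetry, $\Omega_{34}$ has mean eigenvalue $g-5$. Thus $\hat\Omega_{12}+\hat\Omega_{23}+\hat\Omega_{13}=0$, and each of the three operators has eigenvalues among
\begin{equation}\label{ev}
g+4,\qquad g-1,\qquad -g+4,\qquad -g-1 .
\end{equation}

\noindent$\bullet$ {\it The multiplicities in (\ref{ev}) are at most $1,4,1,4$.} Let $\mathcal F$ be the variety of flags of dimensions $(1,5,6)$ in $\C^{10}$. By the Borel--Weil theorem, $R'$ is the space of sections of a line bundle on $\mathcal F$. The four modules $R'+\square$ are the spaces of sections of homogeneous vector bundles of ranks $1,4,1,4$. It is therefore enough to show that $\mathcal F^3$ has a dense orbit, since an invariant section is then determined by its value at one point.

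Three generic 5-dimensional subspaces can be brought to the form $\xi_i\otimes\C^5\subset\C^2\otimes\C^5$, which is preserved by $GL_5$. The rest of the three flags consists of a line in each subspace and a line in each quotient. These are six points of $\mathbb P^4$, and $GL_5$ is transitive on six points in general position.

\medskip\noindent$\bullet$ {\it The space $\W_g$ is irreducible of dimension $10$.} Take a subspace of dimension $n$, with $1\le n\le10$, that is invariant under $\hat\Omega_{12}$ and $\hat\Omega_{23}$. Consider the $3n$ eigenvalues of the three operators on it. Let $k\le6$ of them be of the form $\pm g+4$; the remaining $3n-k$ number at most $24$. Let $w$ be the number of positive eigenvalues minus the number of negative ones. The total trace vanishes:
$$wg+4k-(3n-k)=0 .$$
Since $|4k-(3n-k)|\le24<g$, we get $w=0$ and $3n=5k$. The first equation makes $n$ even and the second makes it divisible by $5$. So $n=10$. In particular, the multiplicities are exactly $1,4,1,4$.

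\medskip\noindent$\bullet$ {\it Signs.} Here $Q'$ occurs once in $X\otimes R'$. So the trace of the permutation on $\M_X$ is the coefficient of the Schur function $s_X$ in the plethysm $p_2[s_{R'}]$. By Littlewood's formula \cite{Li}, this coefficient vanishes unless $X$ can be tiled by dominoes. When it is nonzero, its sign is $(-1)^{\sum_i(i-1)X_i}$.

A tiling requires five of the ten numbers $X_i+10-i$ to be even, and this condition is preserved by taking the complement. For $R'$ the ten numbers are
$$2g+8,\ 2g+3,\ 2g+2,\ 2g+1,\ 2g,\ 8,\ 3,\ 2,\ 1,\ 0 .$$
After adding a box in row 2 or row 7, seven of them are even. So each 4-dimensional eigenspace carries two signs $+$ and two signs $-$. The two remaining diagrams $X$ differ by moving a box five rows, so their signs are opposite. The normalized eigenvalues on $\W_g$ are therefore the products
\begin{equation}\label{fact}
\{q^g,-q^{-g}\}\cdot\Sigma,\qquad \Sigma=\{q^4,\ q^{-1},\ q^{-1},\ -q^{-1},\ -q^{-1}\}.
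\end{equation}

\noindent$\bullet$ {\it The Lie algebra $\mathfrak g$ generated by $\hat\Omega_{12},\hat\Omega_{23}$ on $\W_g$ is simple and is not $sl_2$.} It is semisimple, because it is irreducible and traceless. It is not $sl_2$, because a nonzero semisimple element of $sl_2$ has simple spectrum in an irreducible module.

Suppose $\mathfrak g$ is not simple. Then $\W_g=\C^2\otimes\C^5$, and each generator has the form $T\otimes1+1\otimes T'$ with $T,T'$ diagonalizable. The generator has a simple eigenvalue, so $T$ is not scalar. Its lowest eigenvalue has multiplicity four, so $T'$ has a 4-dimensional eigenspace. These eigenspaces for the two generators intersect in $\C^5$, which contradicts irreducibility.

\medskip
Now shift the ten rows of $R'$ by $h$ and those of $Q'$ by $3h$. Stack them on top of $[h]\otimes[h]\otimes[h]\to[3h-1,1]$. For $N\ge12$ this gives
\begin{equation}\label{RQ}
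R(g,h)=[2g+h-1,\ (2g+h-5)^4,\ h+4,\ h^5],\qquad Q(g,h)=[(3g+3h-5)^9,\ 3g+3h-6,\ 3h-1,\ 1].
\end{equation}
By Lemma \ref{stack}, the multiplicity space is $\W_g\otimes\C^2$. By (\ref{fact}), its normalized eigenvalues are
$$\{q^g,-q^{-g}\}\cdot\{q^h,-q^{-h}\}\cdot\Sigma ,$$
and this list is symmetric in $g$ and $h$.

The representation is not symmetric in $g$ and $h$. On $\C^2$ the operators $\hat\Omega_{12},\hat\Omega_{23}$ have eigenvalues $\pm h$, and by (\ref{two}) they generate $sl_2$. The Lie algebra generated on $\W_g\otimes\C^2$ is a subalgebra of $\mathfrak g\oplus sl_2$ that projects onto both summands. The summands are simple and not isomorphic, so it is the whole sum, and it acts irreducibly. The component of $\hat\Omega_{12}$ in its unique 3-dimensional ideal has eigenvalues $\pm h$. So the pair $(\hat\Omega_{12},\hat\Omega_{23})$, up to conjugation, determines $h$.

Finally, normalize the matrices $\R_1,\R_2$ so that their exponents of $q$ sum to zero. By Section \ref{drin}, $(\R_i^2-1)/2\hbar$ tends to $\hat\Omega_{i,i+1}$ as $\hbar\to0$. Words in the limiting operators span the full matrix algebra, so the same holds for generic $q$. Two inequivalent irreducible pairs are distinguished by the trace of some word. Hence, for $g\ne h$, some pure braid has different traces for $(g,h)$ and $(h,g)$, as functions of $q$. But $\R_1$ is diagonal, and $\R_2$ is its conjugate by the Racah matrix. Equal Racah matrices would therefore give equal traces. This proves the following.

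\begin{theorem}\label{knot}
Let $g\ne h$ be integers, both at least $25$, and let $N\ge12$. The colorings (\ref{RQ}) with parameters $(g,h)$ and $(h,g)$ give $20$-dimensional representations of the braid group $B_3$ with the same normalized eigenvalues. For generic $q$ these normalized representations are irreducible and inequivalent. So their Racah matrices differ, for every choice of bases in the eigenspaces.
\end{theorem}

Since both representations are irreducible, the hypothesis cannot be saved by applying it to diagonal blocks, as was proposed for coinciding eigenvalues in \cite{BMSS}.

\section{Conclusion}

We have expressed every Racah matrix of $U_q(sl_N)$ with four rectangular external representations through minors of a $U_q(sl_2)$ Racah matrix. This contains the formula of \cite{D} and makes the link polynomials computed from it independent of the eigenvalue hypothesis. The hypothesis holds within this class, but it is false in general, both for links and for knots. Identities that have been derived from it therefore need independent proofs.

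Two questions remain open. A 3-strand braid with rectangular colors also involves diagrams $Q$ other than those of Theorem \ref{main} and Corollary \ref{cor1}, and we have no closed formula for these. Also, the examples of Theorem \ref{knot} have repeated eigenvalues. We do not know whether the hypothesis holds for knots whose braid representation is irreducible with distinct eigenvalues. Irreducible representations of $B_3$ of dimension at most five are classified in \cite{TW}, so the first case to examine is dimension six.

\end{document}
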